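# Sets form a ΠW-pretopos: a short proof from the rules of type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rijke and Spitters proved that the sets of homotopy type theory form a ΠW-pretopos. We give a short, self-contained proof that uses only part of their assumptions. One lemma about individual points shows that all the required types are sets, including W-types, and that sums are disjoint. Regularity comes last, as a formal consequence of local cartesian closure. The proof uses no truncations, images, unique choice or mapping cones, and it imports no result of homotopy type theory.

## 1. The theorem

We work in intensional Martin-Löf type theory with $0$, $1$, $+$, $\Sigma$, $\Pi$, identity types, W-types, and cumulative universes closed under these. Fix a universe $\mathcal U$ and call its types *small*.

A type is a *proposition* if any two of its elements are equal. It is a *set* if its identity types are propositions. Let
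$$\Omega:=\textstyle\sum_{P:\mathcal U}\mathrm{isProp}(P).$$
We do not assume that $\Omega$ is small.

An *equivalence relation* on $A$ is a reflexive, symmetric and transitive $R:A\to A\to\Omega$. A function $h$ on $A$ is *invariant* if $R(x,y)$ implies $hx=hy$. We assume the following.

- **(F)** Pointwise equal dependent functions are equal.
- **(P)** Logically equivalent small propositions are equal.
- **(Q)** For each equivalence relation $R$ on a small set $A$, there are a small set $A/R$ and an invariant map $q:A\to A/R$ through which every invariant map from $A$ to a set, small or not, factors uniquely.

Effectivity of quotients is not assumed.

All three assumptions hold in the setting of Rijke and Spitters [RS]. They assume (F) and univalence for propositions, which gives (P). Their quotient is the 0-truncation of a higher inductive type. Its recursion principle gives existence in (Q), and its induction principle gives uniqueness. They also eliminate from this quotient into the large type $\Omega$.

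Let $\mathbf S$ be the category of small sets and functions.

**Theorem** (Rijke–Spitters). *$\mathbf S$ is a ΠW-pretopos. That is:*

1. *It has finite limits.*
2. *Every pullback functor $f^*:\mathbf S/B\to\mathbf S/A$ has a right adjoint.*
3. *It has finite coproducts, and they are disjoint.*
4. *Every internal equivalence relation has a coequalizer and is the kernel pair of that coequalizer.*
5. *Finite coproducts and regular epimorphisms are stable under pullback.*
6. *Every polynomial endofunctor has an initial algebra.*

Kernel pairs are equivalence relations, so 1, 4 and 5 say that $\mathbf S$ is regular and exact. Adding 3 makes it a pretopos. Item 2 is local cartesian closure, and item 6 says that it has W-types in the sense of [MP].

## 2. Previous proofs, and what is new

The simplest complete proofs I know are those of [RS] and of the HoTT book [UF, §10.1]. Later work such as [CM, vdW] quotes the theorem from [RS]. Quotients on their own are treated in [V, E, R, dJE].

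Both proofs first establish regularity through images and surjections. Both also rely on separate results about the identity types of each type former.

| Task | Previous proofs | This proof |
|---|---|---|
| Regularity | Build images by truncation. Prove unique choice, that surjections are coequalizers, that epimorphisms are surjective (using a mapping cone), and that surjections are stable. | Left adjoints preserve colimits (Step 5). |
| Sets are closed under $\Sigma,\Pi,+$; sums are disjoint; $\Omega$ is a set | Compute each kind of identity type up to equivalence. | Lemmas 1 and 2. |
| W-types are sets | Danielsson's theorem [D], an exercise in [UF]. | The same two lemmas. |
| Effective quotients | Extend $R$ to $A/R$ in both variables, then identify it with equality by further inductions. | Extend one predicate (Step 4). |
| Initial algebras | Homotopy-initiality of W-types [AGS]. | One recursion and one induction (Step 6). |

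The contribution is the proof, which rests on two changes.

**Closure properties are proved for points instead of types.** The statement "sets are closed under $\Sigma$ and $\Pi$" cannot be used inside an induction on a W-type, because that type is not yet known to be a set. Its pointwise version can be used there, and is no harder to prove. One lemma then handles every type former, and no round trip between paths and codes has to be checked for any of them.

**Regularity is proved last.** Quotients and dependent products must be constructed anyway, and together they imply regularity. This removes the longest part of the earlier proofs and puts nothing in its place, since the same paragraph also gives stability of sums.

The underlying principles are known.

- Lemma 1 is Hedberg's argument [He; KECA, §3]. It is the pointwise form of [UF, Theorem 7.2.2], and a pointwise Hedberg lemma appears in [E].
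- The induction in Corollary 3 is a pointwise reorganization of Danielsson's.
- Deriving effectivity from (P) goes back to Hofmann [Ho]. The one-variable form in Step 4 is the one I recall from the Cubical Agda library.
- Step 5 is standard category theory. It is used in [UF] for sums, but not for regularity.

I have not seen the theorem proved in this way. Apart from the rules of type theory and (F), (P), (Q), we use only two elementary facts about adjoints: universal arrows determine an adjunction, and left adjoints preserve colimits.

## 3. Which types are sets

Write $p_*$ for transport along $p$. For a map $f:A\to B$, write $A_b:=\sum_{a:A}(fa=b)$ for its fibre. We record two direct consequences of path induction.

**(A)** If $p:i=j$ and $p_*u=v$, then $(i,u)=(j,v)$. So pairs whose second components lie in propositions are equal as soon as their first components are. In particular, a $\Sigma$ of propositions indexed by a proposition is a proposition. By (F), any $\Pi$ of propositions is also a proposition.

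**(B)** For any map $f:A\to B$ and any family $E$ over $B$, the maps
$$A\to\textstyle\sum_b A_b,\quad a\mapsto(fa,(a,\mathrm{refl})),\qquad\qquad E(b)\to\big(\sum_{b'}E(b')\big)_b,\quad u\mapsto((b,u),\mathrm{refl})$$
are invertible. Their inverses are $(b,(a,e))\mapsto a$ and $((b',u),e)\mapsto e_*u$, as path induction on $e$ shows.

Call a point $x:X$ *thin* if $x=y$ is a proposition for every $y:X$. (Such points are also called h-isolated.) By definition, a type is a set exactly when all its points are thin.

Say that a family of propositions $D(y)$, for $y:X$, *singles out* $x$ if $D(x)$ holds and $D(y)$ implies $x=y$ for every $y$.

**Lemma 1.** *If $D$ singles out $x$, then $x=y$ implies $D(y)$, and $x$ is thin.*

*Proof.* Let $u:D(x)$ and $d_y:D(y)\to(x=y)$ be the given data. For $p:x=y$ we have $p_*u:D(y)$, and
$$p=d_x(u)^{-1}\cdot d_y(p_*u).$$
Indeed, by path induction it suffices to check this for $p=\mathrm{refl}$, where it is the inverse law for paths. Since $D(y)$ is a proposition, the right side does not depend on $p$. ∎

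**Lemma 2.** *In each row below, $D$ singles out the given point, which is therefore thin.*

| | Point | Hypothesis | Family $D$ |
|---|---|---|---|
| (a) | $x:X$ | $X$ is a proposition | $D(y):=1$ |
| (b) | $(i,u):\sum_i E(i)$ | $i$ and $u$ are thin | $D(j,v):=\sum_{p:i=j}(p_*u=v)$ |
| (c) | $t:\prod_i E(i)$ | every $t(i)$ is thin | $D(t'):=\prod_i\,(t(i)=t'(i))$ |
| (d) | $\mathrm{inl}\,a:A+B$, and symmetrically for $\mathrm{inr}$ | $a$ is thin | $D(\mathrm{inl}\,a'):=(a=a')$, $\ D(\mathrm{inr}\,b):=0$ |
| (e) | $\sup(i,t):\mathsf W_{i:I}E(i)$ | the pair $(i,t)$ is thin | $D(\sup(j,t')):=\big((i,t)=(j,t')\big)$ |
| (f) | $P:\Omega$ | none | $D(P'):=(P\to P')\times(P'\to P)$ |

*Proof.* In every row, $D$ visibly holds at the given point.

The values of $D$ are propositions, by the hypothesis and (A). In row (b), note that $p_*u=v$ is a proposition for all $v$, by path induction on $p$.

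It remains to obtain an equality from $D$. In (a) use the hypothesis, in (b) use (A), and in (c) use (F). In (d) and (e), apply the constructor to both sides of the given equation; the case $0$ is vacuous.

In (f), use (P) and (A). This requires $\mathrm{isProp}(P')$ to be a proposition. Any two of its elements agree pointwise, because $P'$ is a set by row (a), so they are equal by (F). ∎

**Corollary 3.** *Propositions and $\Omega$ are sets. Sets are closed under $\Sigma$, $\Pi$ and $+$. If $I$ is a set, then so is $\mathsf W_{i:I}E(i)$.*

*Proof.* Only the last claim needs an argument. We show by W-induction that every $\sup(i,t)$ is thin. Each value of $t$ is thin by the induction hypothesis. So $t$ is thin by (c), then $(i,t)$ by (b), and then $\sup(i,t)$ by (e). ∎

## 4. Proof of the theorem

By Corollary 3, the hom-types of $\mathbf S$ are sets, and all the objects constructed below are small sets. Equations between morphisms are therefore propositions. So a universal property amounts to the existence and uniqueness of a function, and by (F) uniqueness can be checked on elements.

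### Step 1. Finite limits

The set $1$ is terminal. Given $f:A\to B$ and $p:X\to B$, put
$$f^*X:=\textstyle\sum_{x:X}A_{px},$$
with projections sending $(x,(a,e))$ to $x$ and to $a$.

Maps $u:T\to X$ and $v:T\to A$ with $fv=pu$ induce the map $t\mapsto(ut,(vt,e_t))$, where $e_t$ is the given equation evaluated at $t$. By (A), this is the only map with projections $u$ and $v$. So $f^*X$ is a pullback.

### Step 2. Dependent products

Let $p:X\to B$. A map $X\to Y$ over $B$ is the same thing as an element of $\prod_x Y_{px}$. Hence, by (B), the maps $X\to\sum_bE(b)$ over $B$ are exactly the maps
$$g_s(x):=(px,\,s(x)),$$
each for a unique $s:\prod_xE(px)$.

Now let $f:A\to B$, and let $Z$ be a set over $A$. Define
$$E(b):=\textstyle\prod_{(a,e):A_b}Z_a,\qquad \Pi_fZ:=\sum_bE(b).$$
There is an evaluation map over $A$,
$$\mathrm{ev}:f^*\Pi_fZ\to Z,\qquad \mathrm{ev}((b,t),u):=\mathrm{pr}_1(t(u)).$$
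The composite $\mathrm{ev}\circ f^*g_s$ sends $(x,u)$ to $\mathrm{pr}_1(s(x)(u))$. So, under the identifications above, the map
$$\mathrm{Hom}_B(X,\Pi_fZ)\to\mathrm{Hom}_A(f^*X,Z),\qquad g\mapsto\mathrm{ev}\circ f^*g$$
is the uncurrying map
$$\textstyle\prod_{x:X}\prod_{(a,e):A_{px}}Z_a\ \longrightarrow\ \prod_{(x,(a,e)):f^*X}Z_a.$$
This is a bijection. Thus $\mathrm{ev}$ is a universal arrow, and $f^*$ has a right adjoint.

### Step 3. Disjoint coproducts

The set $0$ is initial and $A+B$ is a coproduct. In both cases the eliminator defines the required map and proves its uniqueness.

By Lemma 1 and row (d), $\mathrm{inl}\,a=\mathrm{inl}\,a'$ implies $a=a'$, and likewise for $\mathrm{inr}$. So both injections are monic. By the same row, $\mathrm{inl}\,a=\mathrm{inr}\,b$ implies $0$. So the pullback of the two injections is empty, hence initial.

### Step 4. Effective quotients

Let $m=(r_1,r_2):K\to A\times A$ be an internal equivalence relation, and put $R(x,y):=K_{(x,y)}$.

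Testing on maps out of $1$ shows that the monomorphism $m$ is injective. So each $R(x,y)$ is a proposition by (A). Applying the reflexivity, symmetry and transitivity maps of $K$ to elements shows that $R$ is an equivalence relation. By (B),
$$K\cong\textstyle\sum_{(x,y)}R(x,y)\quad\text{over }A\times A.$$
A map $h$ therefore satisfies $hr_1=hr_2$ exactly when it is invariant. By (Q), the map $q:A\to A/R$ is the coequalizer of $r_1$ and $r_2$.

The kernel pair of $q$ is $\sum_{(x,y)}(qx=qy)$. Both $R(x,y)$ and $qx=qy$ are propositions, and the first implies the second. It remains to prove the converse.

Fix $x$. If $R(y,y')$ holds, then $R(x,y)$ and $R(x,y')$ are logically equivalent, hence equal in $\Omega$ by row (f). So $R(x,-):A\to\Omega$ is invariant. Since $\Omega$ is a set, (Q) gives $D:A/R\to\Omega$ with $D(qy)=R(x,y)$ for all $y$. If $qx=qy$, then
$$R(x,x)=D(qx)=D(qy)=R(x,y).$$
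As $R(x,x)$ holds, so does $R(x,y)$.

### Step 5. Stability and regularity

Let $V$ be the colimit of a diagram in $\mathbf S$, and let $V\to B$ and $f:A\to B$ be any maps. The colimit cocone is also a colimit in $\mathbf S/B$: the map out of $V$ induced by a cocone over $B$ is itself over $B$, by uniqueness.

Both functors in
$$\mathbf S/B\xrightarrow{\ f^*\ }\mathbf S/A\xrightarrow{\ \text{forget}\ }\mathbf S$$
are left adjoints. For the first this is Step 2, and the second has right adjoint $(-)\times A$. So the pulled-back cocone is a colimit in $\mathbf S$.

Applied to finite coproducts, this gives their stability. Applied to a coequalizer, with $B=V$, it shows that any pullback of a regular epimorphism is a regular epimorphism.

### Step 6. Initial algebras

The polynomial functor of $f:A\to B$ is
$$P_f(X)=\textstyle\sum_{b:B}(A_b\to X),\qquad P_f(h)(b,t)=(b,h\circ t).$$
By Corollary 3, $W:=\mathsf W_{b:B}A_b$ is a small set, and $\sup$ makes it a $P_f$-algebra.

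Given an algebra $s:P_f(X)\to X$ in $\mathbf S$, recursion defines a homomorphism $h:W\to X$ by
$$h(\sup(b,t)):=s(b,h\circ t).$$
Let $h'$ be another homomorphism. We prove $h'w=hw$ by induction on $w$. For $w=\sup(b,t)$, the induction hypothesis and (F) give $h'\circ t=h\circ t$. Hence
$$h'w=s(b,h'\circ t)=s(b,h\circ t)=hw.$$
So $W$ is initial. This completes the proof of the theorem. ∎

## 5. The classifiers

For completeness we prove the other results announced in the abstract of [RS]. The arguments in this section are the standard ones ([RS]; [UF, §4.8 and §10.1]).

**Proposition 4.** *Every monomorphism $m:A\to B$ in $\mathbf S$ is a pullback of $\top:1\to\Omega$ along exactly one map $B\to\Omega$. If $\Omega$ is equivalent to a small type (propositional resizing), then $\mathbf S$ is an elementary topos.*

*Proof.* As in Step 4, the fibres $A_b$ are propositions. The pullback of $\top$ along $\varphi:B\to\Omega$ has fibre $(\top=\varphi b)$ over $b$. By Lemma 1 and row (f), this is a proposition logically equivalent to $\varphi b$.

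By (B), the pullback is therefore isomorphic to $A$ over $B$ exactly when $\varphi b$ and $A_b$ are logically equivalent for all $b$. By row (f) and (F), this holds exactly when $\varphi=(b\mapsto A_b)$.

If $e:\Omega'\simeq\Omega$ with $\Omega'$ small, then $\Omega'$ is a set, because $D(y):=(ex=ey)$ singles out $x$. So $\Omega'$ is a subobject classifier in $\mathbf S$. With Steps 1 and 2, this makes $\mathbf S$ a topos. ∎

**Proposition 5.** *Assume that $\mathcal U$ is univalent. Let $T$ be a subtype of $\mathcal U$, for example $\mathcal U$ itself or the type of small $n$-types, and let $B:\mathcal U$. Then $\chi(f):=(b\mapsto A_b)$ is an equivalence from the type of maps $f:A\to B$, with $A$ small and all fibres in $T$, to the type $B\to T$. Moreover, $f$ is the pullback of $\mathrm{pr}_1:\sum_{X:T}X\to T$ along $\chi(f)$.*

*Proof.* For $E:B\to T$, put $\psi(E):=(\sum_bE(b),\mathrm{pr}_1)$. Membership in $T$ is a proposition, so by (A) it can be ignored when proving equations.

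The second equivalence in (B), with univalence and (F), shows that $\psi(E)$ has fibres in $T$ and that $\chi\psi(E)=E$.

For any equivalence $e:A\simeq A'$ and any $g:A'\to B$, we have $(A,g\circ e)=(A',g)$, since by univalence we may assume that $e$ is the identity. Applying this to the first equivalence in (B) gives $\psi\chi(f)=(A,f)$.

Finally, the pullback along $E:B\to T$ is $\sum_b\big(\sum_{X:T}X\big)_{E(b)}$. By (B) it is equivalent over $B$ to $\sum_bE(b)$. For $E=\chi(f)$, this is equivalent over $B$ to $A$. ∎

## References

- **[AGS]** S. Awodey, N. Gambino, K. Sojakova, *Homotopy-initial algebras in type theory*, J. ACM 63(6), 2017.
- **[CM]** M. Contente, M. E. Maietti, *The compatibility of the Minimalist Foundation with homotopy type theory*, arXiv:2207.03802.
- **[D]** N. A. Danielsson, *Positive h-levels are closed under W*, Homotopy Type Theory blog, 21 September 2012.
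- **[dJE]** T. de Jong, M. H. Escardó, *On small types in univalent foundations*, arXiv:2111.00482.
- **[E]** M. H. Escardó, *Introduction to univalent foundations of mathematics with Agda*, arXiv:1911.00580.
- **[He]** M. Hedberg, *A coherence theorem for Martin-Löf's type theory*, J. Funct. Programming 8(4), 1998.
- **[Ho]** M. Hofmann, *Extensional concepts in intensional type theory*, PhD thesis, University of Edinburgh, 1995.
- **[KECA]** N. Kraus, M. H. Escardó, T. Coquand, T. Altenkirch, *Notions of anonymous existence in Martin-Löf type theory*, Log. Methods Comput. Sci. 13(1:15), 2017.
- **[MP]** I. Moerdijk, E. Palmgren, *Wellfounded trees in categories*, Ann. Pure Appl. Logic 104, 2000.
- **[R]** E. Rijke, *Introduction to homotopy type theory*, arXiv:2212.11082.
- **[RS]** E. Rijke, B. Spitters, *Sets in homotopy type theory*, Math. Structures Comput. Sci. 25(5), 2015; arXiv:1305.3835.
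- **[UF]** The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, Institute for Advanced Study, 2013.
- **[V]** V. Voevodsky, *Experimental library of univalent formalization of mathematics*, arXiv:1401.0053.
- **[vdW]** N. van der Weide, *The internal languages of univalent categories*, arXiv:2411.06636.
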